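\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dto}{\xrightarrow{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Monochromatic Subgraphs in Arbitrary Multiplex Networks]{Monochromatic Subgraphs in Randomly Colored Multiplex Networks of Arbitrary Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
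Color the vertices of a multiplex network independently and uniformly with $c$ colors, and count the monochromatic copies of a fixed graph $H_i$ in the $i$-th layer. Daros Andrade and Bhattacharya found the joint limit of these counts for convergent dense multiplexes. We remove the density assumption and obtain the form of every possible limit. Given the colors of a countable set of influential vertices, the limit is a polynomial of degree at most two in Gaussian variables, however large the graphs $H_i$ are. For $c\ge3$ we deduce a necessary and sufficient condition for joint asymptotic normality that does not involve $c$. We also show that the critical number of colors for the fourth-moment phenomenon is $2$ for stars and $5$ for every other connected graph. The previous general bound was $30$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bm G_n=(G_n^{(1)},\dots,G_n^{(d)})$ be a \emph{multiplex}, that is, $d$ graphs on a common finite vertex set $V_n=\{1,\dots,|V_n|\}$. Give the vertices independent colors $X_v$, each uniform on $[c]$, where $c\ge2$ is fixed unless stated otherwise. Fix connected graphs $H_1,\dots,H_d$ with $r_1,\dots,r_d\ge2$ vertices, and put $r=\max_i r_i$. Write $T(H,G)$ for the number of copies of $H$ in $G$ whose vertices all have the same color. We study the vector $\bm\Gamma_n$ with coordinates
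\[
\Gamma_n^{(i)}=\frac{T(H_i,G_n^{(i)})-\E T(H_i,G_n^{(i)})}{s_{n,i}},
\]
where $s_{n,i}>0$ is any normalization with $\Var T(H_i,G_n^{(i)})=O(s_{n,i}^2)$.

For one dense graph, the limit was found in \cite{BDM} for edges and in \cite{BM} for all $H$. Daros Andrade and Bhattacharya \cite{DAB} treated dense multiplexes that converge in the joint cut-metric and have convergent overlaps. Their limit is a Gaussian vector plus an independent vector of double stochastic integrals. Their normalization is of order $|V_n|^{r_i-1}$, so the limit is zero when the layers are sparse.

Less is known without density. For $H=K_2$, $c=2$ and $d=1$, all limits were described by Bhattacharya, Das, Mukherjee and Mukherjee \cite{BDMM}. Herry, Malicet and Poly \cite{HMP} proved that limits of polynomials in independent variables are again polynomials, of no larger degree, in those variables and independent Gaussians. That result does not identify the limit in terms of $\bm G_n$, and its degree bound grows with $H$.

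The other work for fixed $c$ concerns Gaussian limits. The \emph{fourth-moment phenomenon} says that the standardized count is asymptotically normal once its fourth moment tends to $3$. It holds for edges when $c\ge2$ \cite{BDM}, for triangles exactly when $c\ge5$ \cite{BFY}, and for every $H$ when $c\ge30$ \cite{DHM}. For $c=2$ it holds if no pair of vertices is influential \cite{MM}. Biased two-colorings are treated for edges in \cite{ABD}, where the third moment also plays a role. The critical number of colors $c_0(H)$ is asked for in \cite{BFY,DHM}, and \cite{DHM} also asks about a growing number of colors.

In this paper we prove a limit theorem for arbitrary multiplexes (Theorem \ref{thm:main}). Its hypotheses always hold along a subsequence, and it contains the main theorem of \cite{DAB}. We use it to characterize joint normality (Theorem \ref{thm:normal}) and to compute $c_0(H)$ for every $H$ (Corollary \ref{cor:critical}).

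\subsection{Convergence of Multiplexes}

For $J\subseteq V_n$, let $D_n^{(i)}(J)$ be the number of copies of $H_i$ in $G_n^{(i)}$ that contain every vertex of $J$. We abbreviate $\{u,v\}$ to $uv$. Define
\[
f_n^{(i)}(J)=\frac{D_n^{(i)}(J)}{c^{r_i}s_{n,i}}\,\one\{|J|\ge2\},\qquad
F_n=\sum_{i=1}^d f_n^{(i)},\qquad
\iota_n(v)=\sum_{u}F_n(uv)^2 .
\]
The number $\iota_n(v)$ measures the influence of $v$. We may relabel vertices and add isolated ones, since neither changes the law of $\bm\Gamma_n$.

Let $K_n\le|V_n|$ be integers with $K_n\to K_\infty\in\{0,1,\dots,\infty\}$. We call the positive integers $v\le K_\infty$ \emph{hubs}, and $\cB_n=V_n\setminus[K_n]$ the \emph{bulk}. The letters $S,S'$ always denote finite, possibly empty, sets of hubs. Put
\[
A_n^{(i)}=\big(f_n^{(i)}(uv)\big)_{u,v\in\cB_n},\qquad
b^{(i)}_{n,S}=\big(f_n^{(i)}(S\cup\{v\})\big)_{v\in\cB_n}.
\]
The matrix $A_n^{(i)}$ has zero diagonal, and $b_{n,\emptyset}^{(i)}=0$.

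\begin{definition}\label{def:conv}
The sequence $\bm G_n$ is \emph{convergent} if the labeling and $K_n$ can be chosen so that the following hold for all $i,j,S,S'$.
\begin{enumerate}
\item[(C1)] $\delta_n:=\max_{v\in\cB_n}\iota_n(v)\to0$, and $\lim_{K\to\infty}\limsup_n\sum_{K<v\le K_n}\iota_n(v)=0$.
\item[(C2)] There are linear isometric embeddings $U_n:\R^{\cB_n}\to L^2[0,1]$, symmetric kernels $A^{(i)}\in L^2([0,1]^2)$ and functions $b_S^{(i)}\in L^2[0,1]$ such that
\[
\|U_nA_n^{(i)}U_n^*-A^{(i)}\|_{\op}\to0,\qquad U_nb^{(i)}_{n,S}\to b^{(i)}_S\ \text{ weakly}.
\]
\item[(C3)] The following limits exist, for $1\le k\le r$:
\[
h_S^{(i)}=\lim_n f_n^{(i)}(S),\qquad
\rho_k^{ij}(S,S')=\lim_n\sum_{J\subseteq\cB_n,\,|J|=k}f_n^{(i)}(S\cup J)\,f_n^{(j)}(S'\cup J).
\]
\end{enumerate}
\end{definition}

Condition (C2) replaces joint cut convergence, with isometries in place of measure-preserving maps. Condition (C3) extends the overlap condition of \cite{DAB}.

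\subsection{Statement of the Results}

For $a,a'\in[c]$ put
\[
\xi_{v,a}=c\one\{X_v=a\}-1,\qquad \xi_{J,a}=\prod_{v\in J}\xi_{v,a},\qquad
\gamma_{aa'}=\E\,\xi_{v,a}\xi_{v,a'}=c\one\{a=a'\}-1 .
\]
The limit is built from three independent families.
\begin{itemize}
\item The colors $X_v$ of the hubs.
\item Jointly Gaussian Brownian motions $B^{(1)},\dots,B^{(c)}$ on $[0,1]$ with $\E B^{(a)}_sB^{(a')}_t=\gamma_{aa'}\min(s,t)$. We write $I_k^{(a)}$ for the $k$-fold Wiener--It\^o integral with respect to $B^{(a)}$.
\item A centered Gaussian family $(Z^{(i)}_{S,a})$ with $\E Z^{(i)}_{S,a}Z^{(j)}_{S',a'}=\sum_{k=1}^r\gamma_{aa'}^k\,\sigma_k^{ij}(S,S')$, where
\[
\sigma_k^{ij}(S,S')=\rho_k^{ij}(S,S')-\one\{k=1\}\langle b_S^{(i)},b_{S'}^{(j)}\rangle-\tfrac12\one\{k=2,\ S=S'=\emptyset\}\langle A^{(i)},A^{(j)}\rangle .
\]
\end{itemize}

\begin{thm}\label{thm:main}
\textup{(1)} If $\bm G_n$ is convergent, then $\bm\Gamma_n\dto\bm\Gamma$, where
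\begin{equation}\label{eq:limit}
\Gamma^{(i)}=\frac12\sum_{a=1}^c I_2^{(a)}(A^{(i)})+\sum_{S}\sum_{a=1}^c\xi_{S,a}\Big(h_S^{(i)}+I_1^{(a)}(b_S^{(i)})+Z^{(i)}_{S,a}\Big).
\end{equation}
The family $Z$ exists, and the series converges in $L^2$.

\textup{(2)} Every sequence of multiplexes has a convergent subsequence. Hence every distributional limit of $\bm\Gamma_n$ has the form \eqref{eq:limit}.
\end{thm}

Thus no stochastic integral of order three or more ever appears, and the double integral does not involve the hub colors. The terms of higher order need not be negligible, as they are for dense graphs, but they contribute only to $Z$.

The proof is in Section \ref{sec:main}. Setting aside the influential vertices and making the other variables Gaussian is the strategy of \cite{BDMM,HMP}. The new step is Lemma \ref{lem:flat}, which uses the nonnegativity of subgraph counts to control all terms of degree at least three.

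\begin{cor}\label{cor:iff}
The sequence $\bm\Gamma_n$ converges in distribution if and only if all its mixed moments converge. If $\max_v\iota_n(v)\to0$ and we take $K_n=0$, this happens if and only if the covariance matrix of $\bm\Gamma_n$ converges and $\tr[(\sum_i\alpha_iA_n^{(i)})^m]$ converges for every $\bm\alpha\in\R^d$ and $m\ge3$.
\end{cor}

The second statement covers all dense multiplexes, where it replaces the sufficient conditions of \cite{DAB} by necessary and sufficient ones.

We turn to Gaussian limits. Take $s_{n,i}^2=\Var T(H_i,G_n^{(i)})>0$, put $Y_n=\sum_i\Gamma_n^{(i)}$, and let $\kappa_m$ denote the $m$-th cumulant. For $u\ne v$ define the weights
\[
w_n(uv)=\sum_{i=1}^d\frac{D_n^{(i)}(uv)}{\big(\sum_{x<y}D_n^{(i)}(xy)^2\big)^{1/2}},
\]
which do not depend on $c$. Consider four conditions.
\begin{enumerate}
\item[(N1)] $\max w_n\to0$ and $\sum_{u,v,x,y\text{ distinct}}w_n(uv)w_n(vx)w_n(xy)w_n(yu)\to0$.
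\item[(N2)] Every subsequential limit of $\bm\Gamma_n$ is a Gaussian vector.
\item[(N3)] $\kappa_3(Y_n)\to0$ and $\kappa_4(Y_n)\to0$.
\item[(N4)] $\kappa_4(Y_n)\to0$.
\end{enumerate}

\begin{thm}\label{thm:normal}
\textup{(1)} For fixed $c\ge2$ we have \textup{(N1)}$\Rightarrow$\textup{(N2)}$\Rightarrow$\textup{(N3)}$\Rightarrow$\textup{(N4)}. If $\max w_n\to0$, the four conditions are equivalent.

\textup{(2)} For fixed $c\ge3$, conditions \textup{(N1)}--\textup{(N3)} are equivalent. For fixed $c\ge5$, all four are equivalent.

\textup{(3)} The implication \textup{(N4)}$\Rightarrow$\textup{(N2)} holds for every sequence $c=c_n\ge5$.
\end{thm}

So the single linear combination $Y_n$ detects joint normality, although the marginals do not (Example \ref{ex:stars}). For $d=1$ and $c=2$, the implication (N4)$\Rightarrow$(N2) under $\max w_n\to0$ is due to Mani and Mikulincer \cite{MM}.

\begin{cor}\label{cor:critical}
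Let $H$ be connected, and consider graph sequences with $\Var T(H,G_n)\to\infty$. If $H$ is a star $K_{1,k}$ with $k\ge1$, the fourth-moment phenomenon holds for every $c\ge2$. Otherwise it holds for every $c\ge5$ and fails for each $c\in\{2,3,4\}$.
\end{cor}

\begin{remark}
Mani and Mikulincer \cite{MM} ask whether asymptotic normality persists when $c$ is increased. By Theorem \ref{thm:normal}, normality for one $c\ge3$ implies normality for every $c\ge2$. They also conjecture, in our notation, that (N2) forces $\max w_n\to0$ when $c=2$. We do not settle that conjecture, so for $c=2$ the necessity of (N1) remains open in general. We also do not determine which parameters in \eqref{eq:limit} can be attained for given $H_1,\dots,H_d$.
\end{remark}

\subsection{Asymptotic Notation}
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $c$, $d$, $r$ and the bound on $\Var T(H_i,G_n^{(i)})/s_{n,i}^2$. Other dependence is shown by a subscript. We often omit the index $n$.

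\section{Preliminary Estimates and an Invariance Principle}

A vertex set $e$ is monochromatic with indicator $c^{-|e|}\sum_a\prod_{v\in e}(1+\xi_{v,a})$. Expanding and using $\sum_a\xi_{v,a}=0$ gives the decomposition used in \cite{DAB,DHM}:
\begin{equation}\label{eq:exp}
\Gamma_n^{(i)}=\sum_{J}f_n^{(i)}(J)\sum_{a=1}^c\xi_{J,a}.
\end{equation}
Terms with different $J$ are orthogonal, and $\Var(\sum_a\xi_{J,a})=\sum_{a,a'}\gamma_{aa'}^{|J|}$. This equals $c^2(c-1)$ when $|J|=2$.

A copy of $H_i$ has at most $2^r$ subsets of vertices. Therefore, for $|J|\ge2$,
\begin{equation}\label{eq:dom}
F(L)\le F(J)\quad(L\supseteq J),\qquad \sum_{L\supseteq J}F(L)\le2^rF(J),\qquad\sum_{L\supseteq J}F(L)^2\le2^rF(J)^2,
\end{equation}
and the same holds for each $f^{(i)}$. It follows that
\begin{equation}\label{eq:inf}
\Var T(H_i,G_n^{(i)})\asymp\sum_{u<v}D^{(i)}(uv)^2,\qquad
\sum_{L\ni v}F(L)^2\lesssim\iota(v),\qquad
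\sum_LF(L)^2\lesssim\sum_v\iota(v)\lesssim1 .
\end{equation}

\begin{lem}\label{lem:mom}
For all $p\ge2$, we have $\|\Gamma_n^{(i)}\|_p\lesssim p$.
\end{lem}

\begin{proof}
Martingale differences satisfy $\|\sum_jm_j\|_p^2\le(p-1)\sum_j\|m_j\|_p^2$ \cite{Rio}. Let $m_{uv}$ collect the terms of \eqref{eq:exp} in which $u<v$ are the two largest elements of $J$. By \eqref{eq:dom}, $|m_{uv}|\lesssim F(uv)$. The sums $\sum_um_{uv}$ are martingale differences in $v$. For fixed $v$, the $m_{uv}$ are martingale differences for the filtration $\sigma(X_v,X_1,\dots,X_u)$. Applying the inequality twice gives $\|\Gamma^{(i)}_n\|_p^2\lesssim p^2\sum_{u<v}F(uv)^2\lesssim p^2$.
\end{proof}

For $S\subseteq[K_n]$ and $k\ge1$, define the symmetric tensor $\varphi^{(i)}_{S,k}$ on $\cB_n^k$ by
\[
\varphi^{(i)}_{S,k}(v_1,\dots,v_k)=f^{(i)}(S\cup\{v_1,\dots,v_k\})\,\one\{v_1,\dots,v_k\text{ distinct}\}.
\]
Its Euclidean norm is $O(1)$ by \eqref{eq:inf}. Note that $\varphi^{(i)}_{S,1}=b^{(i)}_{n,S}$ and $\varphi^{(i)}_{\emptyset,2}=A_n^{(i)}$.

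\begin{lem}\label{lem:flat}
Suppose $|S|+k\ge3$ and $1\le\ell<k$. View $\varphi^{(i)}_{S,k}$ as a matrix $M$ with rows indexed by $\cB_n^\ell$ and columns by $\cB_n^{k-\ell}$. Then $\|M\|_{\op}\lesssim\delta_n^{1/4}$.
\end{lem}

\begin{proof}
After transposing if necessary, we may assume $|S|+k-\ell\ge2$. Ignore rows and columns with a repeated entry, since they vanish, and identify the other tuples with their sets of entries when they appear inside $F$. By \eqref{eq:dom}, the column $\bm y$ has sum $\sum_{\bm u}M(\bm u,\bm y)\lesssim F(S\cup\bm y)$. The entries of $M$ are nonnegative, so the Cauchy--Schwarz inequality gives, for any vector $z$,
\[
\sum_{\bm y}\Big(\sum_{\bm u}M(\bm u,\bm y)z_{\bm u}\Big)^2\lesssim\sum_{\bm u}z_{\bm u}^2\sum_{\bm y}F(S\cup\bm y)M(\bm u,\bm y).
\]
Let $u_1\in\cB_n$ be the first entry of $\bm u$. By Cauchy--Schwarz again and \eqref{eq:inf}, the last inner sum is at most a constant times
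\[
\Big(\sum_LF(L)^2\Big)^{1/2}\Big(\sum_{L\ni u_1}F(L)^2\Big)^{1/2}\lesssim\delta_n^{1/2}.\qedhere
\]
\end{proof}

The matrix $(\gamma_{aa'})$ is $c$ times a projection of rank $c-1$. Hence there are vectors $\theta_1,\dots,\theta_c\in\R^{c-1}$ with
\[
\langle\theta_a,\theta_{a'}\rangle=\gamma_{aa'},\qquad\sum_a\theta_a=0,\qquad\sum_a\theta_a\theta_a^\top=c\,\mathrm{Id}.
\]
The random vectors $\zeta_v=\theta_{X_v}$ have mean zero and identity covariance, and $\xi_{v,a}=\langle\theta_a,\zeta_v\rangle$. Likewise we can take $B^{(a)}=\langle\theta_a,\beta\rangle$, where $\beta$ is a standard Brownian motion in $\R^{c-1}$. Then $I_k^{(a)}(\varphi)$ is the multiple integral of $\varphi\otimes\theta_a^{\otimes k}$ with respect to $\beta$. For symmetric kernels,
\begin{equation}\label{eq:iso}
\E I_k^{(a)}(\varphi)I_k^{(a')}(\varphi')=k!\,\gamma_{aa'}^k\langle\varphi,\varphi'\rangle,\qquad
\sum_aI_2^{(a)}(A)=c\sum_{j=1}^{c-1}\iint A\,d\beta^{(j)}d\beta^{(j)} .
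\end{equation}

We use two known results.

\smallskip\noindent\emph{Invariance principle} \cite[Theorem 3.18]{MOO}. Let $Q_n$ be polynomials of bounded degree and bounded variance in the coordinates of the $\zeta_v$, such that no monomial uses the same vertex twice. The influence of $v$ is the sum of the squared coefficients of the monomials that use $v$. Suppose the largest influence tends to $0$. Then $\E\Psi(Q_n(\zeta))-\E\Psi(Q_n(g))\to0$ for every $\Psi\in C^3$ with bounded third derivative, where the $g_v$ are independent standard Gaussian vectors in $\R^{c-1}$.

\smallskip\noindent\emph{Central limit theorem in Wiener chaos} (\cite{NuP,PT}; see \cite[Theorems 5.2.7 and 6.2.3]{NP}). Consider vectors of multiple integrals of fixed orders, with symmetric kernels, whose covariance matrices converge to $\Sigma$. Suppose $\|\varphi\otimes_\ell\varphi\|\to0$ for each of these kernels $\varphi$, of order $k$ say, and each $1\le\ell<k$. Then the vectors converge in distribution to $N(0,\Sigma)$.

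\smallskip
If $M$ is the matrix form of $\varphi$ as in Lemma \ref{lem:flat}, the contraction norm satisfies
\begin{equation}\label{eq:contr}
\|\varphi\otimes_\ell\varphi\|=\|M^*M\|_{\mathrm{HS}}\le\|M\|_{\op}\|\varphi\| .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The limit of a convergent sequence}
Fix a finite $K\le K_\infty$ and a family $\mathcal F$ of subsets of $[K]$. For large $n$ put
\[
\Gamma^{(i)}_{n,\mathcal F}=\sum_{S\in\mathcal F}\sum_a\xi_{S,a}\Big(f_n^{(i)}(S)+\sum_{k=1}^r\ \sum_{J\subseteq\cB_n,\,|J|=k}f_n^{(i)}(S\cup J)\,\xi_{J,a}\Big).
\]
Let $\bm\Gamma_{\mathcal F}$ be the part of \eqref{eq:limit} with $S\in\mathcal F$, where the double integral is counted with $S=\emptyset$.

\begin{lem}\label{lem:finite}
We have $\bm\Gamma_{n,\mathcal F}\dto\bm\Gamma_{\mathcal F}$.
\end{lem}

\begin{proof}
Condition on $X_1,\dots,X_K$. A fixed linear combination of the coordinates of $\bm\Gamma_{n,\mathcal F}$ is then a polynomial in $(\zeta_v)_{v\in\cB_n}$. By \eqref{eq:inf}, its variance is $O_K(1)$ and its influences are $O_K(\delta_n)$. By the invariance principle and the Cram\'er--Wold device, we may replace the $\zeta_v$, $v\in\cB_n$, by independent standard Gaussian vectors.

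We take these to be $g_v=\int U_n\one_v\,d\beta$, where $\one_v$ is the $v$-th coordinate vector. The functions $U_n\one_v$ are orthonormal, so the innermost sum in $\Gamma^{(i)}_{n,\mathcal F}$ becomes $\frac1{k!}I_k^{(a)}(U_n^{\otimes k}\varphi^{(i)}_{S,k})$. Define the remainders
\[
R^{(i)}_{S,k}=U_n^{\otimes k}\varphi^{(i)}_{S,k}-\begin{cases}b_S^{(i)}&\text{if }k=1,\\ A^{(i)}&\text{if }k=2\text{ and }S=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
They are bounded in $L^2$. For $k\ge2$, all their matrix forms tend to $0$ in operator norm. This is (C2) when $(k,S)=(2,\emptyset)$, and Lemma \ref{lem:flat} in every other case. By \eqref{eq:contr}, their contractions tend to $0$.

The remainders with $k\le2$ also tend to $0$ weakly. For $k=1$ this is (C2). For $k=2$ it follows from boundedness in $L^2$ and convergence in operator norm. Expanding the inner product and using (C3), we obtain for every $k$
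\[
\frac1{k!}\langle R^{(i)}_{S,k},R^{(j)}_{S',k}\rangle\to\sigma_k^{ij}(S,S').
\]
By \eqref{eq:iso}, the covariances of the variables
\[
Z^{(i)}_{n,S,a}=\sum_{k=1}^r\frac1{k!}I_k^{(a)}(R^{(i)}_{S,k})
\]
converge to those prescribed for $Z$. In particular, the Gaussian family $Z$ exists.

Let $(e_m)$ be an orthonormal basis of $L^2[0,1]$. Apply the central limit theorem in Wiener chaos to the integrals $I_k^{(a)}(R^{(i)}_{S,k})$ together with finitely many coordinates of the vectors $\int e_m\,d\beta$. These coordinates are uncorrelated with the integrals of order $k\ge2$. By weak convergence, they are asymptotically uncorrelated with those of order $1$. So $Z_n$ converges to $Z$ jointly with these coordinates, and $Z$ is independent of them.

The variables $I_1^{(a)}(b_S^{(i)})$ and $I_2^{(a)}(A^{(i)})$ are $L^2$ limits of polynomials in such coordinates. Hence $Z_n$ converges jointly with them as well, with $Z$ independent of $\beta$. Since $f_n^{(i)}(S)\to h_S^{(i)}$, the conditional law of $\bm\Gamma_{n,\mathcal F}$ converges to that of $\bm\Gamma_{\mathcal F}$. Averaging over $X_1,\dots,X_K$ finishes the proof.
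\end{proof}

Write $\bm\Gamma_{n,K}$ and $\bm\Gamma_K$ when $\mathcal F$ consists of all subsets of $[K]$. If $K_\infty<\infty$, then $\bm\Gamma_n=\bm\Gamma_{n,K_\infty}$ for large $n$, and part (1) follows.

Suppose $K_\infty=\infty$. The difference $\bm\Gamma_n-\bm\Gamma_{n,K}$ consists of the terms of \eqref{eq:exp} in which $J$ meets $(K,K_n]$. By orthogonality, \eqref{eq:inf} and (C1),
\[
\limsup_n\E|\bm\Gamma_n-\bm\Gamma_{n,K}|^2\lesssim\varepsilon_K:=\limsup_n\sum_{K<v\le K_n}\iota_n(v),\qquad\varepsilon_K\to0 .
\]
The same bound holds for $\bm\Gamma_{n,K'}-\bm\Gamma_{n,K}$ when $K'>K$. Lemma \ref{lem:finite} applies to this difference, so Fatou's lemma gives $\E|\bm\Gamma_{K'}-\bm\Gamma_K|^2\lesssim\varepsilon_K$. Thus $\bm\Gamma_K$ converges in $L^2$, and its limit is $\bm\Gamma$. Letting first $n\to\infty$ and then $K\to\infty$ gives $\bm\Gamma_n\dto\bm\Gamma$.

\subsection{Existence of a convergent subsequence}
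Add isolated vertices so that $|V_n|\ge n$, and label the vertices in decreasing order of $\iota_n$. Then $\iota_n(v)\lesssim1/v$ by \eqref{eq:inf}. Pass to a subsequence on which $\iota_n(v)\to\iota_\infty(v)$ for every $v$. By Fatou's lemma, $\sum_v\iota_\infty(v)<\infty$. Choose $K_n\to\infty$ so slowly that $\sum_{v\le K_n}|\iota_n(v)-\iota_\infty(v)|\to0$. Then (C1) holds. If $\max_v\iota_n(v)\to0$, we may take $K_n=0$ instead.

The positive semidefinite matrix $\sum_i(A_n^{(i)})^2$ has bounded trace. Let $U_n$ map an orthonormal eigenbasis of it, in decreasing order of eigenvalues, to $e_1,e_2,\dots$. Put $\tilde A_n^{(i)}=U_nA_n^{(i)}U_n^*$, and let $\Pi_m$ be the projection onto the span of $e_1,\dots,e_m$. The $(m+1)$-st eigenvalue is $O(1/m)$, so $\|\tilde A_n^{(i)}(1-\Pi_m)\|_{\op}\lesssim m^{-1/2}$. By symmetry,
\[
\|\tilde A_n^{(i)}-\Pi_m\tilde A_n^{(i)}\Pi_m\|_{\op}\lesssim m^{-1/2}\quad\text{uniformly in }n .
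\]
Hence $(\tilde A_n^{(i)})_n$ is precompact in operator norm. Its limit points are Hilbert--Schmidt by Fatou's lemma.

The functions $U_nb^{(i)}_{n,S}$ are bounded in $L^2$, and the numerical sequences in (C3) are bounded. There are countably many of each, so a diagonal argument gives (C2) and (C3) along a subsequence. \qed

\subsection{Proof of Corollary \ref{cor:iff}}
By Lemma \ref{lem:mom}, moments pass to subsequential limits. These limits have exponential tails, so they are determined by their moments. This proves the first statement.

For the second, take a convergent subsequence with $K_n=0$, and let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $A_{\bm\alpha}=\sum_i\alpha_iA^{(i)}$. By \eqref{eq:iso}, $\bm\alpha^\top\bm\Gamma$ is a centered Gaussian plus the independent sum $\frac c2\sum_j\lambda_j(\chi^2_{c-1,j}-(c-1))$, with independent chi-squared variables. Hence
\[
\kappa_m(\bm\alpha^\top\bm\Gamma)=\tfrac12(m-1)!\,(c-1)c^m\tr A_{\bm\alpha}^m\qquad(m\ge3).
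\]
Convergence in operator norm with bounded Hilbert--Schmidt norms implies convergence in the Schatten $m$-norm for $m\ge3$. So $\tr A_{\bm\alpha}^m$ is the limit of $\tr[(\sum_i\alpha_iA_n^{(i)})^m]$ along the subsequence. The law of $\bm\Gamma$ therefore determines, and is determined by, the limits of the covariance matrix and of these traces. Since every subsequence has a convergent subsequence, the claim follows. \qed

\section{Proof of Theorem \ref{thm:normal}}

For fixed $c$ we have $F_n(uv)\asymp w_n(uv)$ by \eqref{eq:inf}. The implication (N2)$\Rightarrow$(N3) follows from Lemma \ref{lem:mom}, and (N3)$\Rightarrow$(N4) is trivial.

\subsection{Proof that (N1) implies (N2)}
By Theorem \ref{thm:main}(2), we may assume that $\bm G_n$ is convergent. Since $\max F_n(uv)\to0$, \eqref{eq:dom} gives $h_S^{(i)}=0$ for every $S$. It also gives $\rho_k^{ij}(S,S')=0$ whenever $|S|\ge2$ or $|S'|\ge2$.

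Let $C_n\to0$ be the sum over four-cycles in (N1), with $F_n$ in place of $w_n$. Counting closed walks of length four,
\[
\tr[(A_n^{(i)})^4]\le C_n+2\sum_{v\in\cB_n}\iota_n(v)^2\lesssim C_n+\delta_n\to0 .
\]
Thus $A^{(i)}=0$. For distinct hubs $u,x$,
\[
\Big(\sum_vF(uv)F(vx)\Big)^2\le C_n+\iota_n(u)\max_vF(vx)^2\to0 .
\]
By \eqref{eq:dom},
\[
\sum_{\emptyset\ne J\subseteq\cB_n}F(\{u\}\cup J)F(\{x\}\cup J)\le\sum_{v\in\cB_n}F(vx)\sum_{J\subseteq\cB_n,\,J\ni v}F(\{u\}\cup J)\lesssim\sum_vF(uv)F(vx),
\]
so $\rho_k^{ij}(\{u\},\{x\})=0$.

It follows that, given the hub colors, $\bm\Gamma_K$ is centered Gaussian with covariance
\[
\sum_k\ \sum_{\substack{S,S'\subseteq[K]\\|S\cup S'|\le1}}\rho_k^{ij}(S,S')\sum_{a,a'}\gamma_{aa'}^k\,\xi_{S,a}\xi_{S',a'} .
\]
Each inner sum depends on the color of at most one vertex and is invariant under permutations of the colors. It is therefore constant. So $\bm\Gamma_K$ is Gaussian, and so is $\bm\Gamma$.

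\subsection{Cumulants}
Identify the colors with $\Z_c$. For $\chi\in\Z_c^{V_n}$ put $e_\chi=\exp(2\pi\mathrm i\sum_v\chi_vX_v/c)$. Let $\Lambda_J$ be the set of $\chi$ with support exactly $J$ and $\sum_v\chi_v=0$, and put $m_J=|\Lambda_J|$. Since $\xi_{v,a}=\sum_{j\ne0}\exp(2\pi\mathrm ij(X_v-a)/c)$, the expansion \eqref{eq:exp} becomes
\[
Y_n=\sum_Jy_J\psi_J,\qquad y_J=cF(J)\ge0,\qquad\psi_J=\sum_{\chi\in\Lambda_J}e_\chi .
\]
Write $y(\chi)=y_J$ for $\chi\in\Lambda_J$, and $y(\chi)=0$ for all other $\chi$. These Fourier coefficients are nonnegative and even in $\chi$. For $c=2$, their nonnegativity was exploited in \cite{MM}.

The third cumulant is the sum of $y(\chi_1)y(\chi_2)y(\chi_3)$ over $\chi_1+\chi_2+\chi_3=0$. Keeping only the triples supported on a common pair gives
\begin{equation}\label{eq:k3}
\kappa_3(Y_n)\ge(c-1)(c-2)\sum_{u<v}y_{uv}^3 .
\end{equation}

Call $\bm\chi=(\chi_1,\dots,\chi_4)$ a \emph{quadruple} if $\sum_j\chi_j=0$. Its weight is $\prod_jy(\chi_j)$. Let $\nu(\bm\chi)$ be the number of $j\in\{2,3,4\}$ with $\chi_1+\chi_j=0$. Then
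\[
\kappa_4(Y_n)=\E Y_n^4-3(\E Y_n^2)^2=\sum_{\bm\chi}(1-\nu(\bm\chi))\prod_jy(\chi_j).
\]
If $\nu(\bm\chi)\ge2$, then every $\chi_j$ equals $\pm\chi_1$, so the four supports coincide. Hence
\begin{equation}\label{eq:k4}
\kappa_4(Y_n)=\cN+\sum_Jy_J^4\,\kappa_4(\psi_J),
\end{equation}
where $\cN\ge0$ is the total weight of the quadruples that have $\nu=0$ and do not have a common support. These include $(\one_u-\one_v,\one_v-\one_x,\one_x-\one_y,\one_y-\one_u)$ for all distinct $u,v,x,y$. Therefore
\begin{equation}\label{eq:c4}
\cN\ge c^4C_n .
\end{equation}

\begin{lem}\label{lem:kurt}
If $c\ge5$ and $|J|\ge2$, then $\kappa_4(\psi_J)\ge m_J^2/4$.
\end{lem}

\begin{proof}
If $J=uv$, then $m_J=c-1$ and $\psi_J=c\one\{X_u=X_v\}-1$. So
\[
\kappa_4(\psi_J)=(c-1)(c^2-6c+6)\ge(c-1)^2/4 .
\]
Let $|J|=k\ge3$. Choosing the coordinates of $\chi$ one at a time shows that $m_J\ge(c-1)^{k-2}(c-2)$. With probability $c^{1-k}$ the set $J$ is monochromatic, and then $\psi_J=m_J$. Hence
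\[
\frac{\E\psi_J^4}{m_J^2}\ge\frac{m_J^2}{c^{k-1}}\ge\Big(\frac{(c-1)^2}{c}\Big)^{k-2}\frac{(c-2)^2}{c}\ge\frac{16}5\cdot\frac95>4 .
\]
Since $\E\psi_J^2=m_J$, we get $\kappa_4(\psi_J)\ge m_J^2$.
\end{proof}

Now fix $c$. If $\max w_n\to0$, the last sum in \eqref{eq:k4} tends to $0$ by \eqref{eq:dom} and \eqref{eq:inf}. Then (N4) implies (N1) by \eqref{eq:c4}, which completes part (1). For $c\ge3$, (N3) implies $\max w_n\to0$ by \eqref{eq:k3}. For $c\ge5$, (N4) implies $\max w_n\to0$ by \eqref{eq:k4} and Lemma \ref{lem:kurt}. Together with part (1), this proves part (2).

\subsection{A growing number of colors}
As in \cite{BFY,DHM}, we use a martingale. All bounds in this subsection are uniform in $c\ge5$.

Put $t_J=m_Jy_J^2$, so that $\sum_Jt_J=\Var Y_n\le d^2$. Let $\cN_0$ be the total weight of all quadruples with $\nu=0$. Lemma \ref{lem:kurt} gives $\E\psi_J^4\le13\kappa_4(\psi_J)$. So \eqref{eq:k4} and (N4) yield
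\[
\cN_0\le13\kappa_4(Y_n)\to0,\qquad\max_Jt_J^2\le4\kappa_4(Y_n)\to0 .
\]
Label the vertices in decreasing order of $\sum_{J\ni v}t_J$. This sum is then at most $rd^2/v$.

Fix $\bm\alpha\in[-1,1]^d$. The Fourier coefficients of $\bm\alpha^\top\bm\Gamma_n$ are real, even, and at most $y(\chi)$ in absolute value. Let $M_v$ collect its terms whose support has largest element $v$. The $M_v$ are martingale differences, and
\[
\E M_v^2\le\min\big\{rd^2/v,\ v^{r-1}\max_Jt_J\big\}.
\]
Thus $\max_v\E M_v^2\to0$, and so $\tau_n:=\sum_v(\E M_v^2)^2\to0$. We claim that
\[
\sum_v\E M_v^4\le\cN_0+3\tau_n,\qquad\Var\Big(\sum_vM_v^2\Big)\le\cN_0+2\tau_n .
\]
Both left sides are sums over quadruples, and those with $\nu=0$ contribute at most $\cN_0$. In the first sum, each of the three ways to split a quadruple into opposite pairs contributes at most $\tau_n$. In the second, $\chi_1+\chi_2\ne0$ and the supports of $\chi_1,\chi_2$ have the same largest element. The two remaining splittings then contribute at most $\tau_n$ each. This proves the claim.

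Pass to any subsequence on which the covariance matrix of $\bm\Gamma_n$ converges, say to $\Sigma$. Then $\max_v|M_v|\to0$ and $\sum_vM_v^2\to\bm\alpha^\top\Sigma\bm\alpha$, both in $L^2$. By the martingale central limit theorem \cite[Theorem 3.2]{HH}, these two conditions give $\bm\alpha^\top\bm\Gamma_n\dto N(0,\bm\alpha^\top\Sigma\bm\alpha)$. This proves part (3). \qed

\section{Examples}

\begin{example}[Dense multiplexes]
We recover the main theorem of \cite{DAB}. Take $V_n=[n]$ and $s_{n,i}=n^{r_i-1}c^{3/2-r_i}/|\mathrm{Aut}(H_i)|$. Then $\iota_n(v)=O(1/n)$, and we take $K_n=0$.

Let $W_{n,i}$ be the $2$-point conditional kernel of $H_i$ in $G_n^{(i)}$, as defined in \cite{DAB}, and let $W_{\infty,i}$ be that of the limiting graphon. On the off-diagonal cell $(u,v)$, the kernel $W_{n,i}$ equals $c^{3/2}nf_n^{(i)}(uv)+O(1/n)$. As shown in \cite{DAB}, the hypotheses there imply that each $\langle W_{n,i},W_{n,j}\rangle$ has a limit $\rho_{ij}$, and that $W_{n,i}\to W_{\infty,i}$ in cut norm after a common measure-preserving rearrangement.

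For uniformly bounded kernels, $\|R\|_{\op}^4\le\tr R^4\lesssim\|R\|_\square$. So (C2) holds with $A^{(i)}=c^{-3/2}W_{\infty,i}$, when $U_n\one_v$ is $\sqrt n$ times the indicator of the rearranged $v$-th cell. Moreover $\rho_2^{ij}=\rho_{ij}/(2c^3)$, and $\rho_k^{ij}=0$ for $k\ne2$. By \eqref{eq:iso}, formula \eqref{eq:limit} becomes
\[
\Gamma^{(i)}=\frac1{2\sqrt c}\sum_{j=1}^{c-1}\iint W_{\infty,i}\,d\beta^{(j)}d\beta^{(j)}+\sqrt{\frac{c-1}{2c}}\,Z_i,\qquad\E Z_iZ_j=\rho_{ij}-\langle W_{\infty,i},W_{\infty,j}\rangle .
\]
This is the limit in \cite{DAB}.
\end{example}

In the next two examples $c=2$, $x_v=\xi_{v,1}\in\{\pm1\}$, and $N$ is a standard Gaussian independent of the $x_v$.

\begin{example}[Dependent components]
For edges, the limit splits into independent Gaussian, chi-squared and Gaussian-mixture parts \cite{BDMM}. For triangles, the linear and quadratic terms of \eqref{eq:limit} can be dependent. Take a clique on a vertex $u$ and $n$ other vertices. For each of these other vertices $v$, add $\lfloor n^{3/2}\rfloor$ new vertices adjacent only to $u$ and $v$.

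Then $D(uv)\sim n^{3/2}$, the other clique edges have $D=n-1$, and the $O(n^{5/2})$ new edges have $D=1$. Since $T-\E T=\frac14\sum_{v<v'}D(vv')x_vx_{v'}$,
\[
\frac{4(T-\E T)}{n^2}\dto\tfrac12(N^2-1)+x_uN\overset D=\tfrac12(N+1)^2-1 .
\]
The limit is a shifted and scaled noncentral chi-squared variable.
\end{example}

\begin{example}[Marginal and joint normality]\label{ex:stars}
Let $H_1=H_2=K_2$, and let the two layers be stars with the same $n$ leaves and different centers $u,u'$. The standardized counts converge to $(x_uN,x_{u'}N)$. Both marginals are Gaussian, but the vector is not. The four-cycles through $u$ and $u'$ violate (N1).
\end{example}

The last example extends the triangle counterexample of \cite{BFY} to every connected graph that is not a star.

\begin{proof}[Proof of Corollary \ref{cor:critical}]
The case $c\ge5$ is Theorem \ref{thm:normal}(2).

Let $H=K_{1,k}$, and let $\Delta\ge k$ be the maximum degree of $G_n$. Then $D(uv)\lesssim\Delta^{k-1}$ for every pair, while $\sum_{u<v}D(uv)^2\ge\Delta\binom{\Delta-1}{k-1}^2$. Hence
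\[
\max w_n\lesssim\min\big\{\Delta^{-1/2},\ \Delta^{k-1}/\sqrt{\Var T(H,G_n)}\big\}\to0,
\]
and Theorem \ref{thm:normal}(1) applies.

Now suppose that $H$ is not a star and $c\in\{2,3,4\}$. Let $q\ge1$ be the largest number of components left after deleting two vertices of $H$, and let the pair $\{u,v\}$ attain it. Deleting one vertex also leaves at most $q$ components. Indeed, since $H$ is not a star, some component has at least two vertices, and deleting one of them does not reduce the number of components.

Glue $m$ copies of $H$ along $\{u,v\}$, and call the $m$ copies of $H-\{u,v\}$ \emph{pages}. Every copy of $H$ in the glued graph contains $u$ or $v$, so it meets at most $q$ pages. Placing the $q$ components of $H-\{u,v\}$ in different pages shows that $D(uv)\asymp m^q$. Any other pair meets $j\in\{1,2\}$ pages and lies in $O(m^{q-j})$ copies, and there are $O(m^j)$ such pairs. So the sum of $D^2$ over the other pairs is $O(m^{2q-1})$.

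By \eqref{eq:exp} and \eqref{eq:dom}, the standardized count in the glued graph converges to the standardized version of $\one\{X_u=X_v\}$. The fourth cumulant of this limit is $(c^2-6c+6)/(c-1)<0$. In a large clique, the standardized count converges to a standardized $\chi^2_{c-1}$ variable, whose fourth cumulant is $12/(c-1)$.

Take the disjoint union of the glued graph and a clique. The variance in a clique is a polynomial in its order. We can therefore choose the order so that this variance, divided by the variance in the glued graph, tends to $\sqrt{(6c-6-c^2)/12}$. The two counts are independent, so by Lemma \ref{lem:mom} the fourth cumulant of their standardized sum tends to $0$. Its limit has variance $1$ and is bounded below, so it is not Gaussian.
\end{proof}

\end{document}
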